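\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\h}{\mathfrak h}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
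\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}

\title[All powers of the Eisenstein ideal]{The Galois action on the homology of $X_0(N)$ modulo all powers of the Eisenstein ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a prime, and let $p$ be any prime dividing the numerator of $(N-1)/12$, with $p=2$ and $p=3$ allowed. We give a closed formula for the Galois action on the $p$-adic homology of $X_0(N)$ modulo the square of the Eisenstein ideal $I$. For $p\geq5$ it removes the two conjectures under which J.~Wang computed the invariant $\tilde b$. We then characterize the action modulo every power of $I$, and we determine exactly the image of Galois on the Eisenstein component of the Tate module. For $p\geq 5$ the image is as large as the action modulo $I$ allows. For $p=2$ and $p=3$ it is smaller, and we compute its index.
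\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur \cite{Ma} described the homology of the modular curve of prime level modulo the Eisenstein ideal. For $p\geq5$, Wang \cite{Wa} took up the next layer of the filtration by powers of this ideal. This paper treats all layers and all Eisenstein primes.

\subsection{Motivations}
Let $N$ be a prime, let $p$ be a prime dividing the numerator of $(N-1)/12$, and let $q$ be the largest power of $p$ dividing this numerator. Let $\h$ be the completion of the cuspidal Hecke algebra at the maximal ideal $\fP=(p,I)$, where $I$ is the Eisenstein ideal. Put
\[
H=H_1(X_0(N)(\C),\Zp)_{\fP}\cong H^1_{\textnormal{\'et}}(X_0(N)_{/\Qbar},\Zp(1))_{\fP},
\]
and let $\rho\colon\GQ\to\Aut_{\h}(H)$ be the Galois action.

\begin{thm}[Mazur]
If $p$ is odd, then $H/IH\cong\Z/q\Z\oplus\mu_q$ as a Galois module.
\end{thm}

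Suppose that $p\geq5$. Over $K=\Q(\zeta_q)$, the four matrix entries of $\rho$ modulo $I^2$ give homomorphisms $a,b,c,d$. Class field theory and modular symbols identify the source of each one with its target, and this produces four numbers $\tilde a,\tilde b,\tilde c,\tilde d\in(\Z/q\Z)^\times$. They come from unpublished work of Calegari, Mazur, Sharifi and Stein, reported in \cite{Wa}, where it is shown that $\tilde a=-1$ and $\tilde d=1$. Wang proved that $\tilde c=1$. He also obtained $\tilde b=1$, assuming that Sharifi's map $\varpi$ is Eisenstein and that it is inverse to $b$.

This leaves three problems. The first is to remove the conjectures. The second is to treat $p=3$ and $p=2$; in the latter case $H$ is not the sum of eigenspaces of complex conjugation, so even the definition of $a,b,c,d$ breaks down. The third is to understand $H/I^kH$ for every $k$.

\subsection{Results and their relation to earlier work}
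Let $\kappa$ be the $p$-adic cyclotomic character, $\kappa_N$ the mod $N$ cyclotomic character, and $\varsigma$ complex conjugation. Define $x\colon\GQ\to\Zp$ by
\[
\sigma(N^{1/p^k})=\zeta_{p^k}^{\,x(\sigma)}N^{1/p^k},
\]
using positive real roots. Fix an element $\gamma$ of an inertia group at $N$ with $x(\gamma)=1$. Then $\kappa_N(\gamma)$ is not a $p$th power. Let $\log\colon\F_N^\times/\{\pm1\}\to\Zp/2q$ be the homomorphism with $\log\kappa_N(\gamma)=1$, and put $y=\log\circ\kappa_N$. Set
\[
C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\nu(t)=\frac12\begin{pmatrix}1+t&1-t\\1-t&1+t\end{pmatrix},\qquad
\Theta(x,y,z)=\frac14\begin{pmatrix}x-z&2y+x+z\\2y-x-z&z-x\end{pmatrix}.
\]
Thus $\nu\colon\Zp^\times\to\GL_2(\Zp)$ is a homomorphism with $\det\nu(t)=t$ and $\nu(-1)=C$.

In Section \ref{sec:modI} we write down an isomorphism $\phi\colon H/IH\to(\Z/q\Z)^2$ in terms of explicit characters of $\Gamma_0(N)$. If $e\in H$ satisfies $\phi(e)=(1,0)$, then $(e,\varsigma e)$ is an $\h$-basis of $H$. We call such a basis \emph{normalized}.

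\begin{thm}\label{thm:square}
There is a unique continuous cocycle $z\colon\GQ\to(\Zp/4q)(-1)$, unramified outside $Np$, such that $z(\varsigma)=0$, $z(\gamma)=1$, and the restriction of $\kappa z$ to the inertia group at $p$ is a Kummer cocycle of a unit of $\Q_p^{\rm ur}$. In every normalized basis,
\[
\rho(\sigma)\equiv\Bigl(1+\eta\,\Theta\bigl(x(\sigma),y(\sigma),z(\sigma)\bigr)\Bigr)\,\nu(\kappa(\sigma))\pmod{I^2}\qquad(\sigma\in\GQ).
\]
Here $\eta$ is a generator of $I$, determined modulo $I^2$ by
\begin{equation}\label{eq:eta}
1+l-T_l\equiv\frac{l-1}{2}\,\log(l)\,\eta\pmod{I^2}\qquad(l\nmid Np\text{ prime}).
\end{equation}
\end{thm}

It is part of the statement that the numerators in $\Theta$, which lie in $\Zp/4q$, are divisible by $4$. So $\Theta$ has entries in $\Z/q\Z$. For $p\geq5$ we deduce Wang's value of $\tilde b$ with no hypothesis. The sign conventions are specified in Section \ref{sec:b}.

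\begin{thm}\label{thm:b}
Let $p\geq5$. Then $\tilde b\tilde c=1$. Since $\tilde c=1$, we have $\tilde b=1$.
\end{thm}

The next two theorems concern all powers of $I$. A representation is \emph{admissible} if it is unramified outside $Np$, has only $\Z/p\Z$ and $\mu_p$ as residual constituents, and is ordinary and finite at $p$ in the sense of Definition \ref{def:adm}.

\begin{thm}\label{thm:all}
There are a normalized basis and a generator $\eta$ of $I$ satisfying \eqref{eq:eta} for which the following hold.
\begin{enumerate}
\item $\rho(\varsigma)=C$ and $\rho(\gamma)=\sm{1&\eta\\0&1}$.
\item For every $k\geq1$, $\rho\bmod I^k$ is the only admissible representation $\GQ\to\GL_2(\h/I^k)$ with these two values.
\item $\rho(\GQ)$ is the closed subgroup generated by $\sm{1&\eta\\0&1}$ and $\nu(\Zp^\times)$.
\end{enumerate}
\end{thm}

For an ideal $\mathfrak a$, write $\SL_2(\mathfrak a)$ for the group of matrices of determinant $1$ that are congruent to $1$ modulo $\mathfrak a$. The action modulo $I$ and the determinant confine $\rho(\GQ)$ to the group $\mathcal G=\SL_2(I)\rtimes\nu(\Zp^\times)$. Let $r$ be the rank of $\h$ over $\Zp$, so that $I/pI$ has $\F_p$-basis $\eta,\eta^2,\dots,\eta^r$. Let $\Phi_j$ be the Fibonacci polynomials: $\Phi_0=0$, $\Phi_1=1$, $\Phi_{j+1}=X\Phi_j+\Phi_{j-1}$.

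\begin{thm}\label{thm:image}
In the basis of Theorem \ref{thm:all} we have $\rho(\GQ)=S\rtimes\nu(\Zp^\times)$, where $S$ is as follows.
\begin{enumerate}
\item If $p\geq5$, then $S=\SL_2(I)$, so $\rho(\GQ)=\mathcal G$.
\item If $p=3$, then $S$ consists of those $g\in\SL_2(I)$ for which, modulo $3I$, the diagonal entries of $g-1$ are even polynomials in $\eta$ and the other two entries are odd polynomials in $\eta$. We have
\[
[\mathcal G:\rho(\GQ)]=3^{\lfloor 3r/2\rfloor}.
\]
\item If $p=2$, then $S$ is generated by $\sm{1&\eta\\0&1}$, $\sm{1&0\\\eta&1}$ and the normal subgroup
\[
S_1=\{1+2\eta\xi\in\SL_2(2I):\ \eta\xi_{11}+\xi_{12}+\xi_{21}\in\Z+2\h\}.
\]
Let $m$ be the least power of $2$ greater than $r$, and let $l\equiv3\bmod4$ be any prime that is not a square modulo $N$. Put $\epsilon=0$ if $T_l\Phi_m(T_l)\in4\h$, and $\epsilon=1$ otherwise. Then $S/S_1$ is dihedral of order $2^{1+\epsilon}m$, and
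\[
[\mathcal G:\rho(\GQ)]=2^{4r-2-\epsilon}/m.
\]
\end{enumerate}
\end{thm}

For $N\equiv9\bmod16$, the last index depends only on the class number of $\Q(\sqrt{-N})$; see Corollary \ref{cor:h}.

\begin{remarks}
\begin{enumerate}
\item The first conjecture assumed in \cite{Wa} has since been proved, through work of Fukaya--Kato \cite{FK}, Sharifi--Venkatesh \cite{SV}, Lecouturier--Wang \cite{LW1,LW2} and Xu. The second is of the same type as Sharifi's conjecture that $\varpi$ and $\Upsilon$ are inverse to each other. See \cite{Sh} for both, for odd $p$. Our proofs do not use $\varpi$.
\item For $p=2$, the Galois structure of the kernel of $I$ was found by Csirik \cite{Cs}, using explicit covers of $X_0(N)$. It also follows from the work of Calegari and Emerton \cite{CE}. Proposition \ref{prop:phi} is a version of this result with the coordinates that we need. The idea of reading off part of $H/I^2H$ from the cuspidal extension is taken from \cite[Section 9.6]{FK} and \cite[Section 5]{Wa}.
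\item Calegari and Emerton rigidify $\rho$ by complex conjugation and the line fixed by inertia at $N$. Theorem \ref{thm:all}(2) is a variant of their result that the resulting deformation ring has one generator. Wake and Wang-Erickson \cite{WWE} also use the unipotence of $\rho(\gamma)$ to relate $a$, $b$ and $c$. Generating a division field by inertia groups, as in Section \ref{sec:ext}, is a familiar method for semistable abelian varieties; see for example \cite{BK}.
\item Ribet \cite{Ri} studied the image of Galois for $J_0(N)$ in the residually irreducible case.
\end{enumerate}
\end{remarks}

Section \ref{sec:mazur} collects the results of Mazur that we use, and Section \ref{sec:modI} describes $H/IH$. We prove Theorem \ref{thm:square} in Section \ref{sec:ext} and Theorem \ref{thm:b} in Section \ref{sec:b}. Section \ref{sec:image}, which is independent of Section \ref{sec:b}, contains the proofs of Theorems \ref{thm:all} and \ref{thm:image}.

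\begin{nota}
We regard $\Qbar$ as a subfield of $\C$ and put $\zeta_n=e^{2\pi i/n}$. We write $I_p$ for an inertia group at $p$ and $\omega$ for $\kappa\bmod p$. Frobenius elements are arithmetic. Matrices act on column vectors, and
\[
E_+=\sm{0&1\\0&0},\qquad E_-=\sm{0&0\\1&0},\qquad D=\sm{1&0\\0&-1}.
\]
We often use that $N-1\in12q\Zp^\times$.
\end{nota}

\section{Mazur's results on the Eisenstein component}\label{sec:mazur}

We identify $H_1(X_0(N)(\C),\Zp)$ with the Tate module of $J_0(N)$. Let $\h_0(N)$ be the $\Zp$-algebra of its endomorphisms generated by the $T_l$ for primes $l\neq N$ and by the involution $W_N$. The ideal $I$ is generated by $W_N+1$ and the elements $\eta_l=1+l-T_l$.

\begin{thm}[Mazur]\label{thm:mazur}
The following hold for every $p$ dividing the numerator of $(N-1)/12$.
\begin{enumerate}
\item $\h_0(N)/I\cong\Z/q\Z$, and $I$ is generated by the $\eta_l$ with $l\nmid Np$.
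\item $H$ is free of rank two over $\h$.
\item $I$ annihilates the class of $(0)-(\infty)$ in $J_0(N)(\Q)\otimes\Zp$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Chapter II]{Ma}: (9.7), Sections 14 and 16, and (18.10) for (1); (16.3) for (2); and (11.1) for (3).
\end{proof}

We also use three standard facts.
\begin{enumerate}
\item The Tate module is unramified at $l\nmid Np$, and $T_l=\Frob_l+l\Frob_l^{-1}$ on it. We have $\tr\rho(\Frob_l)=T_l$ and $\det\rho=\kappa$.
\item $J_0(N)$ is semistable at $N$, so $(\rho(\gamma)-1)^2=0$.
\item $J_0(N)$ has good reduction at $p$, and $T_p\equiv1\bmod\fP$. So $H$ is the Tate module of an ordinary $p$-divisible group over $\Zp$.
\end{enumerate}

\section{Structure of the homology modulo the Eisenstein ideal}\label{sec:modI}

Let $\tau$ be the variable on the upper half-plane. For $M\geq1$, let $u_M$ be the $M$th root of $\Delta(N\tau)/\Delta(\tau)$ that is positive on the imaginary axis. We define three homomorphisms on $\Gamma_0(N)/\{\pm1\}$. For $\alpha=\sm{*&*\\ *&d}$, put
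\[
\lambda(\alpha)=\log d\in\Zp/2q,\qquad
R(\alpha)=\frac1{12}\cdot\frac1{2\pi i}\int_\tau^{\alpha\tau}\frac{du_1}{u_1},
\]
and let $\sgn$ be the restriction of the nontrivial homomorphism $\PSL_2(\Z)\to\Z/2\Z$. Thus $u_M\circ\alpha=\zeta_M^{12R(\alpha)}u_M$.

The transformation law of eta quotients \cite[Theorem 1.64]{On} shows that $u_M$ is $\Gamma_0(N)$-invariant for $M=\gcd(N-1,12)$. Hence $R$ takes values in $\Zp$. If $p=2$, then $N\equiv1\bmod8$, and the same law gives $u_8\circ\alpha=\bigl(\frac dN\bigr)u_8$. Hence $R\equiv\lambda\bmod2$. We may therefore make the following definition.

\begin{defn}
Put $R'=R+q\sgn$, with values in $\Zp/2q$, and
\[
\phi=\Bigl(\frac{\lambda+R'}2,\ \frac{\lambda-R'}2\Bigr)\colon\ \Gamma_0(N)/\{\pm1\}\longrightarrow(\Z/q\Z)^2.
\]
\end{defn}

\begin{lemma}
The map $\phi$ factors through $H_1(X_0(N)(\C),\Z)$.
\end{lemma}

\begin{proof}
We check that $\lambda\pm R'$ vanishes on parabolic and elliptic elements. On $\sm{1&1\\0&1}$ and $\sm{1&0\\N&1}$ we have $\lambda=0$, $\sgn=1$ and $R=\pm(N-1)/12\in q\Zp^\times$. So $R'=0$.

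On an element of order $2$ we have $R=0$, $\sgn=1$ and $d^2\equiv-1\bmod N$. So $\lambda=R'=0$ if $p$ is odd, and $\lambda=R'=q$ if $p=2$.

On an element of order $3$ we have $R'=0$ and $d^3\equiv\pm1\bmod N$. This gives $\lambda=0$; for $p=3$ one uses $3q\mid N-1$.
\end{proof}

We now construct an explicit cocycle for the cuspidal divisor. Let $\Omega$ be the field of meromorphic functions on the upper half-plane that are algebraic over $\Q(j)$. It is the maximal extension of $\Qbar(j)$ that is unramified outside $0,1728,\infty$ and has ramification indices dividing $3$ and $2$ at the first two points. In particular it is Galois over $\Q(j)$. Its Galois group over $\Qbar(X_0(N))$ is the profinite completion of $\Gamma_0(N)/\{\pm1\}$. We map this group onto the Tate module by sending $f\mapsto f\circ\alpha$ to the class of the path from $\tau$ to $\alpha\tau$. In the same way we regard $\lambda$, $R$ and $\sgn$ as functions on it.

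Let $Wf(\tau)=f(-1/N\tau)$. For $\sigma\in\GQ$, let $\sigma_\infty\in\Aut(\Omega)$ be given by applying $\sigma$ to the coefficients of Puiseux expansions in $e^{2\pi i\tau}$. Put $\sigma_0=W\sigma_\infty W$. Both fix $\Q(X_0(N))=\Q(j(\tau),j(N\tau))$. They induce the sections of the fundamental group of $X_0(N)$ attached to the two cusps, and conjugation by $\sigma_\infty$ induces the action of $\sigma$ on the Tate module.

Let $\delta(\sigma)$ be the image of $\sigma_\infty\sigma_0^{-1}$ in the Tate module. As for any two rational points of a curve, $\delta$ is a cocycle, and its class is, up to sign, the Kummer class of $(0)-(\infty)$. Since $\varsigma_\infty f(\tau)=\overline{f(-\bar\tau)}$, the maps $\varsigma_\infty$ and $W$ commute. Hence $\delta(\varsigma)=0$.

\begin{prop}\label{prop:phi}
The map $\phi$ induces an isomorphism $H/IH\to(\Z/q\Z)^2$. For $\sigma\in\GQ$ and $h\in H$,
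\[
\phi(\sigma h)=\nu(\kappa(\sigma))\phi(h),\qquad
\phi(\delta(\sigma))=\Bigl(\frac{y(\sigma)+x(\sigma)}2,\ \frac{y(\sigma)-x(\sigma)}2\Bigr).
\]
\end{prop}

\begin{proof}
We examine functions that detect $R$, $\lambda$ and $\sgn$.

Let $M$ be a power of $p$. The expansion of $u_M$ is rational, and $W(N^{12/M}u_M)=u_M^{-1}$. So $\sigma_\infty$ fixes $u_M$, and $\sigma_0$ fixes $N^{12/M}u_M$. Therefore $\sigma_\infty\sigma_0^{-1}$ multiplies $u_M$ by $\zeta_M^{12x(\sigma)}$.

For $b\in\F_N^\times/\{\pm1\}$, let $f_b$ be the Fricke function attached to the torsion point $b/N$ of $\C/(\Z+\Z\tau)$. These functions are distinct, and $f_b\circ\alpha=f_{db}$ and $\sigma_\infty f_b=f_{\kappa_N(\sigma)b}$. The function $Wf_b$ is attached to the point $b\tau$ of $\C/(\Z+\Z N\tau)$, so its expansion is rational. Hence $\sigma_0$ fixes $f_b$.

The function $E_6/\Delta^{1/2}$ transforms by $(-1)^{\sgn}$. Both it and its image under $W$ have rational expansions, so it is fixed by $\sigma_\infty$ and by $\sigma_0$.

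It follows that $(\lambda,R,\sgn)$ takes the value $(y(\sigma),x(\sigma),0)$ on $\sigma_\infty\sigma_0^{-1}$. It also follows that conjugation by $\sigma_\infty$ preserves $\lambda$ and $\sgn$ and multiplies $R$ by $\kappa(\sigma)$; so it multiplies $R'$ by $\kappa(\sigma)$. This proves both formulas on the whole Tate module.

Since $\nu(l)+l\nu(l)^{-1}=1+l$, the map $\phi$ kills the image of $\eta_l$ for each $l\nmid Np$. By Theorem \ref{thm:mazur} it factors through $H/IH$, which has order $q^2$. Its image contains $\phi(\delta(\gamma))=(1,0)$ and $\phi(\varsigma\delta(\gamma))=(0,1)$. So it is bijective.
\end{proof}

From now on $\delta$ denotes the projection of this cocycle to $H$. We put $e=\delta(\gamma)$ and use the normalized basis $(e,\varsigma e)$. In this basis $\rho(\varsigma)=C$ and $\rho\equiv\nu\circ\kappa\bmod I$.

\begin{prop}\label{prop:basis}
We have $\rho(\gamma)=1+\eta E_+$, where $\eta$ generates $I$ and is not a zero divisor. Moreover
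\begin{equation}\label{eq:delta}
(\sigma-1)(e+\varsigma e)=\eta\,\delta(\sigma)\qquad(\sigma\in\GQ).
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm:mazur}(3), $i\delta$ is a coboundary for each $i\in I$. Taking $i=q$, we find $v\in H[1/p]$ with $\delta(\sigma)=(\sigma-1)v$. A Galois invariant vector of $H[1/p]$ is killed by the $\eta_l$ for $l\nmid Np$, and so is zero. Hence $Iv\subset H$.

We have $(\gamma-1)e=(\gamma-1)^2v=0$ and $\det\rho(\gamma)=1$. So $\rho(\gamma)=1+\eta E_+$ for some $\eta\in\h$, and $\eta\in I$ by Proposition \ref{prop:phi}. Since $\delta(\varsigma)=0$, we can write $v=v_0(e+\varsigma e)$ with $v_0\in\h[1/p]$. Then $e=(\gamma-1)v=v_0\eta e$, so $v_0\eta=1$. This gives \eqref{eq:delta}. Finally, $Iv\subset H$ gives $I\subset\eta\h$.
\end{proof}

\section{Extension classes and the action modulo $I^2$}\label{sec:ext}

\subsection{Admissible representations}
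Let $V$ be a finitely generated $\Zp$-module with trivial Galois action. Kummer theory identifies $H^1(I_p,V(1))$ with the tensor product of $V$ and the $p$-adic completion of $(\Q_p^{\rm ur})^\times$. The valuation therefore gives a map $H^1(I_p,V(1))\to V$, functorial in $V$.

\begin{defn}
A continuous cocycle $I_p\to V(1)$ is a \emph{unit cocycle} if its class has valuation zero.
\end{defn}

Sums and homomorphic images of unit cocycles are unit cocycles. By functoriality, a unit cocycle with values in a submodule $V'\subset V$ is also a unit cocycle for $V'$. Examples are $\kappa-1$, $(\kappa-1)/2$ and $x$, which are Kummer cocycles of $1$, $-1$ and $N$.

\begin{defn}\label{def:adm}
A continuous representation $\varrho$ of $\GQ$ on a finitely generated $\Zp$-module $T$ is \emph{admissible} if:
\begin{enumerate}
\item it is unramified outside $Np$;
\item each Jordan--H\"older factor of $T/pT$ is $\Z/p\Z$ or $\mu_p$;
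\item the map $\sigma\mapsto\varrho(\sigma)-1$ on $I_p$ is a unit cocycle for $V=\End(T)$.
\end{enumerate}
\end{defn}

The representation $\rho$ is admissible. Indeed, over $\Zp^{\rm ur}$ the $p^k$-torsion of an ordinary $p$-divisible group is an extension of copies of $\Z/p^k\Z$ by copies of $\mu_{p^k}$, and such extensions are given by units. So in a suitable $\Zp$-basis, $\rho|_{I_p}$ has block form $\sm{\kappa&*\\0&1}$, where the entries of $*$ are unit cocycles. Admissibility is preserved by direct sums. For representations into $\GL_2$ of a quotient of $\h$, it is also preserved by reduction modulo an ideal.

For an involution $\iota$ of $T$, put $\nu_\iota(t)=1+\frac{t-1}2(1-\iota)$. This defines a homomorphism $\Zp^\times\to\Aut(T)$ with $\nu_\iota(-1)=\iota$, and $\nu_C=\nu$. Fix $\sigma_{-1}\in I_p$ with $\kappa(\sigma_{-1})=-1$.

\begin{prop}\label{prop:gen}
Let $\varrho$ be admissible and let $\iota=\varrho(\sigma_{-1})$. Then $\iota^2=1$, and the image of $(\varrho,\kappa)$ is the closed subgroup generated by $(\varrho(\gamma),1)$ and the elements $(\nu_\iota(t),t)$ for $t\in\Zp^\times$. If $p$ is odd, the same is true with $\iota=\varrho(\varsigma)$.
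\end{prop}

\begin{proof}
Replacing $T$ by $T\oplus\Zp(1)$, we may assume that $\kappa$ factors through $\Gamma=\varrho(\GQ)$. The cocycle relation for $\varrho-1$ gives $\iota^2=1$.

\emph{Step 1: the image of $I_p$.} The function $f=\varrho-\nu_\iota\circ\kappa$ is a unit cocycle on $I_p$, and $f(\sigma_{-1})=0$. Let $Y=f(I_p\cap\ker\kappa)$, a submodule of $\End(T)$. Modulo $Y$, the cocycle $f$ comes from a cocycle $\bar f$ on $\Zp^\times$ with $\bar f(-1)=0$. Expanding $\bar f(t\cdot(-1))=\bar f((-1)\cdot t)$ gives $2\bar f=0$.

If $p$ is odd, then $\bar f=0$. If $p=2$, then $\bar f$ is a homomorphism on $\Z_2^\times/\{\pm1\}$ killed by $2$. It is therefore the product of the quadratic character of $\Q_2(\sqrt2)$ and some $2$-torsion element $v\in\End(T)/Y$. Its valuation is $v$, so again $\bar f=0$.

Thus $f$ is a unit cocycle with values in $Y$. Given $\sigma\in I_p$, choose $\sigma'\in I_p\cap\ker\kappa$ with $f(\sigma')=f(\sigma)$. Then $f(\sigma'^{-1}\sigma)=0$ and $\varrho(\sigma')=1+f(\sigma)$. Hence $\nu_\iota(\Zp^\times)$ and $1+Y$ lie in $\varrho(I_p)$, and
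\begin{equation}\label{eq:inertia}
\varrho(\sigma)=(1+f(\sigma))\,\nu_\iota(\kappa(\sigma))\qquad(\sigma\in I_p).
\end{equation}
By the cocycle relation, conjugation by $\nu_\iota(t)$ acts on $1+Y\cong Y$ as multiplication by $t$.

\emph{Step 2: generation.} Let $\Gamma'\subset\Gamma$ be the closed subgroup generated by $\varrho(\gamma)$ and $\nu_\iota(\Zp^\times)$. The group $\Gamma_1=\varrho(G_{\Q(\zeta_p)})$ is pro-$p$, and $\Gamma=\Gamma_1\rtimes Z$ with $Z=\nu_\iota(\mu_{p-1})$. Suppose that $\Gamma'\neq\Gamma$. Passing to the Frattini quotient of $\Gamma_1$, we find a nonzero character $\psi\colon\Gamma_1\to\F_p$ that vanishes on $\Gamma'\cap\Gamma_1$ and such that $Z$ acts on $\Gamma_1/\ker\psi$ by some power $\omega^j$.

We may take $j\in\{0,1,-1\}$. Indeed, the powers of the radical of the algebra generated by $\Gamma$ filter $\Gamma_1$ with graded pieces that are subquotients of $\End(T)$. On $\End(T)$, conjugation by $Z$ has only the eigencharacters $1$ and $\omega^{\pm1}$.

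Regard $\psi$ as a character of $G_{\Q(\zeta_p)}$. It kills the $Z$-conjugates of $\varrho(\gamma)$, so it is unramified outside $p$. By \eqref{eq:inertia}, it equals $\psi(1+f(\sigma))$ on $I_p\cap G_{\Q(\zeta_p)}$.

If $\omega^j\neq\omega$, then $\psi$ kills $1+Y$, so it is unramified everywhere. But the trivial eigenspace of the $p$-part of the class group of $\Q(\zeta_p)$ is zero. The $\omega^{-1}$-eigenspace is also zero, by Herbrand's theorem and $B_2=1/6$. This is a contradiction.

If $\omega^j=\omega$, then $\psi$ is the Kummer character of a rational number, which we may take to be $\pm p^a$. Since $\psi(1+f)$ is a unit cocycle, $p$ divides $a$. As $\psi\ne0$, we must have $p=2$, and $\psi$ cuts out $\Q(i)$. This contradicts $\psi(\iota)=0$. Hence $\Gamma'=\Gamma$.

Finally, let $p$ be odd. Then $\iota$ and $\varrho(\varsigma)$ generate Sylow $2$-subgroups of $\Gamma_1\langle\iota\rangle$, so they are conjugate. After replacing $I_p$ by a conjugate, they are equal.
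\end{proof}

\subsection{Proof of Theorem \ref{thm:square}}
For $x,y,z\in\Q_p$, the matrices of $\nu(t)$ and $\Theta(x,y,z)$ in the basis $(1,1),(1,-1)$ are
\begin{equation}\label{eq:eigen}
\begin{pmatrix}1&0\\0&t\end{pmatrix}\qquad\text{and}\qquad\frac12\begin{pmatrix}y&-z\\x&-y\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:conj}
\nu(t)\Theta(x,y,z)\nu(t)^{-1}=\Theta(tx,y,t^{-1}z).
\end{equation}

Work in the basis of Proposition \ref{prop:basis}. Write
\[
\rho(\sigma)=(1+\eta\tilde P(\sigma))\,\nu(\kappa(\sigma))
\]
with $\tilde P(\sigma)\in M_2(\h)$, and let $P=\tilde P\bmod I$. Since $\det\rho=\kappa$, we have $\tr P=0$. The matrices $\nu(t)$ fix $(1,1)$. So \eqref{eq:delta} and Proposition \ref{prop:phi} show that $P$ sends $(1,1)$ to $(\frac{y+x}2,\frac{y-x}2)$. Define
\[
z=x-4P_{11}\colon\ \GQ\to\Zp/4q.
\]
The three relations just found for the entries of $P$ say that $P=\Theta(x,y,z)$. This is the asserted formula in our basis. Any other normalized basis differs from ours by a matrix $1+\eta(h_1+h_2C)$ with $h_1,h_2\in\h$. This matrix commutes modulo $I^2$ with both factors in the formula. Taking traces, and using $\tr(\Theta\nu(t))=\frac{1-t}2y$, we obtain \eqref{eq:eta}.

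We check the properties of $z$. We have
\[
P(\sigma\sigma')=P(\sigma)+\nu(\kappa(\sigma))P(\sigma')\nu(\kappa(\sigma))^{-1}.
\]
Lift $y(\sigma')$ and $z(\sigma')$ to $\Zp$, apply \eqref{eq:conj}, and compare upper left entries. This gives $z(\sigma\sigma')=z(\sigma)+\kappa(\sigma)^{-1}z(\sigma')$. Clearly $z$ is unramified outside $Np$. From $P(\varsigma)=0$ and $P(\gamma)=E_+$ we get $z(\varsigma)=0$ and $z(\gamma)=1$.

On $I_p$, the difference $\rho-\nu\circ\kappa$ is a unit cocycle with values in $\eta M_2(\h)$. Dividing by $\eta$ and reducing modulo $I$, we see that $P\cdot(\nu\circ\kappa)$ is a unit cocycle. As $y$ vanishes on $I_p$, its upper left entry is $(x-\kappa z)/4$. So $x-\kappa z$ is a unit cocycle with values in $\Zp/4q$, and hence so is $\kappa z$.

It remains to prove uniqueness. Let $z'$ be the difference of two cocycles with the stated properties. Then $\varrho=\sm{1&\kappa z'\\0&\kappa}$ is an admissible representation on $(\Zp/4q)^2$ with $\varrho(\gamma)=1$. By Proposition \ref{prop:gen}, $\varrho=\nu_\iota\circ\kappa$. Then $\iota=\varrho(\varsigma)$, which is diagonal. Hence $z'=0$. \qed

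\begin{remark}\label{rem:unram}
On $I_p$, the function $f=\kappa z$ satisfies both $f(\sigma\sigma')=f(\sigma)+\kappa(\sigma)f(\sigma')$ and $f(\sigma\sigma')=\kappa(\sigma')f(\sigma)+f(\sigma')$. Taking $\sigma'=\sigma_{-1}$ gives $2f=(1-\kappa)f(\sigma_{-1})$. So for odd $p$, the character $z|_{G_K}$ is unramified at $p$.
\end{remark}

\section{The invariant $\tilde b$}\label{sec:b}

In this section $p\geq5$. Put $U=\F_N^\times/(\F_N^\times)^q$ and $g=\kappa_N(\gamma)$. Let $F_{-1}/K$ be the cyclic extension of degree $q$ cut out by $z$, and let $G_{-1}$ be its Galois group, written additively. By Remark \ref{rem:unram}, the extension is ramified only above $N$. The group $\Gal(K/\Q)$ acts on $G_{-1}$ by $\kappa^{-1}$.

\subsection{The normalization by $K_2$}
Write $\cK(\cdot)=K_2(\cdot)\otimes\Zp$ additively. For a number field $F$, the tame symbols give an exact sequence
\[
0\to\cK(\cO_F)\to\cK(F)\xrightarrow{\partial}\bigoplus_v\F_v^\times\otimes\Zp\to0,
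\]
compatible with norms. Here $\partial_v\{u,\pi\}=u$ for a unit $u$ and a uniformizer $\pi$. We have $\cK(\Z)=0$.

Let $F=\Q(\zeta_N)$ and $L=FK$, and let $\sigma_g\in\Gal(L/K)$ send $\zeta_N$ to $\zeta_N^g$. We recall the isomorphism
\[
\beta\colon U\otimes U\to G_{-1}\otimes\mu_q
\]
of \cite[Section 6.1]{Wa}. Given $u\in U$, choose $k\in\cK(\cO_F[1/N])$ with tame symbol $u$ at $N$. Then $(\sigma_g-1)k\in\cK(\cO_F)$. Its class in the $\Gal(F/\Q)$-coinvariants comes from an element of ${\rm Cl}(\cO_L[1/p])\otimes\mu_q$, under the natural map to $\cK(\cO_L)/q$ followed by the norm. The Artin map of $F_{-1}L/L$ sends this element to $\beta(g\otimes u)$.

Two sign conventions are left implicit in \cite{Wa}, and reversing either one would change the sign of $\tilde b$. We take the usual ones. The Artin map sends a prime to its arithmetic Frobenius. The map from the class group is the connecting map of the tame symbol sequence, as in \cite{Ta}: it sends $\mathfrak a\otimes\zeta$ to $q\xi$, where $\partial_v\xi=\zeta^{v(\mathfrak a)}$.

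This gives the following rule. Let $l$ be a prime that splits completely in $L$, and let $\fl$ be a prime of $K$ above it. Suppose that $(\sigma_g-1)k=q\xi$, where $\xi\in\cK(F)$ has nontrivial tame symbols only above $l$. Lifting each prime of $F$ above $l$ to the prime of $L$ above $\fl$, we find
\begin{equation}\label{eq:rule}
\beta(g\otimes u)=\Frob_\fl\otimes\zeta',\qquad\text{where }\zeta'\in\mu_q,\quad\zeta'\equiv\partial_l(\Nm_{F/\Q}\xi)\bmod\fl.
\end{equation}

\begin{lemma}\label{lem:beta}
We have $\beta(g\otimes g)=-\gamma\otimes\zeta_q$.
\end{lemma}

\begin{proof}
Let $\alpha\in L$ be the Gauss sum of a character of $\F_N^\times$ of order $q$. It is a unit outside $N$, and $\sigma_g\alpha=\zeta\alpha$ with $\zeta$ of order $q$. For a prime $\fN\mid N$ of $K$, let $n_\fN$ be the valuation of $\alpha$ at the prime of $L$ above $\fN$. Since $1-\zeta_N$ is a uniformizer there,
\begin{equation}\label{eq:gauss}
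\zeta\equiv g^{n_\fN}\bmod\fN.
\end{equation}
In particular $p\nmid n_\fN$.

We first choose an auxiliary prime. The field $L'=L(\zeta_{q^2},\alpha^{1/q})$ is Galois over $K$. Over $K(\zeta_{q^2})$ it is totally and tamely ramified above $N$, and hence cyclic. As $K(\zeta_{q^2})/K$ is totally ramified at $p$, the field $L'$ is linearly disjoint from the Hilbert class field $K'$ of $K$. Also $\Gal(L'/K)$ has two generators, so its characters of order $p$ come from $\Q(\zeta_{Nq^2})$ and are fixed by $\varsigma$. Thus a character of order $p$ of $\Gal(L'K'/K)$ that is negated by $\varsigma$ is unramified. It follows that $F_{-1}\cap L'K'=K$. By Chebotarev's theorem, there is a principal prime $\fl=(t)$ of $K$, of degree one and prime to $Np$, that splits completely in $L'$ and whose Frobenius generates $G_{-1}$. Let $l$ be the prime below it.

Put $k'=\Nm_{L/F}\{\alpha,t\}$. Its tame symbol at $N$ is
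\[
u=\prod_{\fN\mid N}(t\bmod\fN)^{-n_\fN}.
\]
Its tame symbols above $l$ are $q$th powers, and the others are trivial. So there is $\xi''\in\cK(F)$, with tame symbols only above $l$, such that $k=k'-q\xi''$ lies in $\cK(\cO_F[1/N])$.

The element $(\sigma_g-1)k'$ is the image of $\Nm_{K/\Q}\{\zeta,t\}\in\cK(\Q)$. The only nontrivial tame symbol of the latter is $\zeta\bmod\fl$, which is a $q$th power. So it equals $q\xi'$, where $\xi'\in\cK(\Q)$ has a tame symbol only at $l$. Hence $(\sigma_g-1)k=q\xi$ with $\xi=\xi'-(\sigma_g-1)\xi''$, and $\Nm_{F/\Q}\xi=(N-1)\xi'$. By \eqref{eq:rule},
\begin{equation}\label{eq:betau}
\beta(g\otimes u)=\Frob_\fl\otimes\zeta^{(N-1)/q}.
\end{equation}
The right side has order $q$, so $u$ generates $U$.

For $s\in\F_N^\times$, let $i_\fN(s)\in G_{-1}$ be the image of an inertia element at $\fN$ on which $\kappa_N$ takes the value $s$. Let $g_\fN\in\mu_q$ be congruent to $g^{(N-1)/q}$ modulo $\fN$. The element $[s]=i_\fN(s)\otimes g_\fN$ does not depend on $\fN$, because $\Gal(K/\Q)$ acts trivially on $G_{-1}\otimes\mu_q$. Artin reciprocity gives $\Frob_\fl=\sum_\fN i_\fN(t\bmod\fN)$. By \eqref{eq:gauss} and \eqref{eq:betau},
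\[
\beta(g\otimes u)=\sum_\fN n_\fN\,[t\bmod\fN]=-[u].
\]
Since $u$ generates $U$, we get $\beta(g\otimes g)=-[g]$. At the prime $\fN$ determined by $\gamma$, the element $i_\fN(g)$ is the image of $\gamma$, and $g_\fN=\gamma(N^{1/q})/N^{1/q}=\zeta_q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}
Let $e^\pm=e\pm\varsigma e$. By Theorem \ref{thm:square} and \eqref{eq:eigen}, the off-diagonal entries of $\rho(\sigma)\bmod I^2$, for $\sigma\in G_K$, are
\[
b(\sigma)\colon e^-\mapsto-\frac\eta2z(\sigma)e^+,\qquad c(\sigma)\colon e^+\mapsto\frac\eta2x(\sigma)e^-.
\]
These are the homomorphisms $b$ and $c$ of \cite{Wa}. The Tate twist between homology and cohomology does not change them, since $q$ kills $I/I^2$.

The winding isomorphism $I/I^2\to U$ sends $\eta_l$ to $l^{l-1}$. By \eqref{eq:eta}, it sends $\eta/2$ to $g$. So the product of $b(\gamma)$ and $c(\gamma)$ in $(I/I^2)^{\otimes2}=U^{\otimes2}$ is $-g\otimes g$.

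By definition \cite[Section 4]{Wa}, $b$ is $\tilde b$ times the isomorphism $G_{-1}\cong U^{\otimes2}\otimes\mu_q^{-1}$ given by $\beta$, and $c$ is $\tilde c$ times the Kummer character of $N$. The identifications of the two eigenspaces of $H/IH$ used in these definitions cancel in the product. So the same product equals $\tilde b\tilde c\cdot\beta^{-1}(\gamma\otimes\zeta_q)$. By Lemma \ref{lem:beta} this is $-\tilde b\tilde c\,(g\otimes g)$. Therefore $\tilde b\tilde c=1$. The equality $\tilde c=1$ is proved unconditionally in \cite[Section 5]{Wa}. \qed

\section{The image of Galois}\label{sec:image}

Let $\Lambda=\Zp[[X]]$. For $t\in\Zp^\times$, equation \eqref{eq:conj} and $\Theta(1,1,1)=E_+$ give
\begin{gather*}
A_t:=\nu(t)(1+XE_+)\nu(t)^{-1}=1+X\Theta_t,\\
\Theta_t=\frac{(1+t)^2E_+-(1-t)^2E_-+(t^2-1)D}{4t}.
\end{gather*}
Let $\cS\subset\SL_2(X\Lambda)$ be the closed subgroup generated by the $A_t$. Since $\Theta_{\pm1}=E_\pm$, the $\Zp$-span of the $\Theta_t$ is
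\begin{equation}\label{eq:span}
\Zp E_++\Zp E_-+6\Zp D.
\end{equation}

Let $\eta$ be any generator of $I$. As $\h/I=\Z/q\Z$, the map $\Lambda\to\h$, $X\mapsto\eta$, is surjective, and $\h/p\h=\F_p[X]/(X^r)$. Let $S$ be the image of $\cS$ in $\SL_2(I)$. The closed subgroup generated by $1+\eta E_+$ and $\nu(\Zp^\times)$ is then $S\rtimes\nu(\Zp^\times)$.

We compute $\cS$ and $S$ first. For a proper ideal $\mathfrak a$ of a local ring, an element $g\in\SL_2(\mathfrak a)$ is determined by $g_{11}-1,g_{12},g_{21}$, and these may be arbitrary elements of $\mathfrak a$. We use this to lift and to count matrices.

\subsection{Odd primes}

\begin{prop}\label{prop:odd}
If $p\geq5$, then $S=\SL_2(I)$. If $p=3$, then $S$ is the group described in Theorem \ref{thm:image}(2), and it has index $3^{\lfloor3r/2\rfloor}$ in $\SL_2(I)$.
\end{prop}

\begin{proof}
For a closed subgroup of $\SL_2(X\Lambda)$, let $\gr_k\subset\mathfrak{sl}_2(\Zp)$ be its $k$th graded piece for the $X$-adic filtration. Then $[\gr_1,\gr_k]\subset\gr_{k+1}$. Two nested closed subgroups with the same graded pieces are equal.

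If $p\geq5$, then $\gr_1\cS=\mathfrak{sl}_2(\Zp)$ by \eqref{eq:span}. This Lie algebra is perfect, so $\cS=\SL_2(X\Lambda)$.

Let $p=3$. Put $\mathfrak s_k=\langle E_+,E_-,3D\rangle$ for odd $k$ and $\mathfrak s_k=\langle3E_+,3E_-,D\rangle$ for even $k$. Then $\gr_1\cS=\mathfrak s_1$ and $[\mathfrak s_1,\mathfrak s_k]=\mathfrak s_{k+1}$. So $\gr_k\cS\supset\mathfrak s_k$. On the other hand, every $A_t$ lies in the closed subgroup
\[
\{g\in\SL_2(X\Lambda):\ g(-X)\equiv Dg(X)D\bmod3\},
\]
whose $k$th graded piece is contained in $\mathfrak s_k$. Hence $\cS$ equals this subgroup, and the description of $S$ follows. In particular $S\supset\SL_2(3I)$. The quotients of $\SL_2(I)$ and $S$ by $\SL_2(3I)$ have orders $3^{3r}$ and $3^{\lfloor r/2\rfloor+2\lceil r/2\rceil}$. This gives the index.
\end{proof}

\subsection{The prime $2$}
Let $p=2$ and $\bar\Lambda=\F_2[[X]]$. Put
\[
A=A_1=1+XE_+,\qquad B=A_{-1}=1+XE_-,\qquad w=AC=\begin{pmatrix}X&1\\1&0\end{pmatrix}.
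\]
Then $w^2=AB=1+Xw$. Both $C$ and $w$ normalize $\cS$.

For $j\geq1$, let $\cU_j=\SL_2(2^jX\Lambda)$. The map $1+2^jX\xi\mapsto\xi\bmod2$ identifies $\cU_j/\cU_{j+1}$ with $\mathfrak{sl}_2(\bar\Lambda)$; we call $\xi\bmod 2$ the \emph{class} of the element. Let $\mathfrak g_j$ be the group of classes of elements of $\cS\cap\cU_j$. Define
\[
\theta\colon\mathfrak{sl}_2(\bar\Lambda)\to\bar\Lambda,\qquad\theta(\xi)=\tr(w\xi)=X\xi_{11}+\xi_{12}+\xi_{21}.
\]
Modulo $2$ we have $CwC=w^{-1}=w+X$. So $\theta$ is invariant under conjugation by $w$ and $C$, and hence by $A$ and $B$. Its kernel is $\bar\Lambda A\oplus\bar\Lambda C$. Let $\cS_1\subset\cU_1$ be the group of elements whose class lies in $\theta^{-1}(\F_2)$.

\begin{lemma}\label{lem:two}
The group $\cS_1$ is a normal subgroup of $\cS$ containing $A^2$ and $B^2$. The quotient is topologically generated by $A$ and $B$.
\end{lemma}

\begin{proof}
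The classes of $A^2$ and $B^2$ are $E_+$ and $E_-$, on which $\theta$ is $1$. If $t\equiv1\bmod4$, then $\Theta_t\equiv E_++2sD\bmod4$ with $s=(t^2-1)/8$. So $A_tA^{-1}$ lies in $\cU_1$ and has class $sA$. Thus $A_t\in\cS_1A$, and $A_{-t}=CA_tC\in\cS_1B$. Since $A$ and $B$ normalize $\cS_1$, it remains to prove that $\cS_1\subset\cS$.

The group $\mathfrak g_1$ contains $C=E_++E_-$. Taking $t=-3$, we see that it also contains $A=wC$. Conjugating by $w^i$ gives $w^{2i}C$ and $w^{2i+1}C$. As $X=w+w^{-1}$ modulo $2$, the powers of $w$ span a dense subspace of $\bar\Lambda[w]$. So $\mathfrak g_1$ contains $\bar\Lambda[w]C=\ker\theta$. It also contains $E_+$, and therefore $\mathfrak g_1\supset\theta^{-1}(\F_2)$.

Next we show that $\mathfrak g_2=\mathfrak{sl}_2(\bar\Lambda)$. If two elements of $\cU_1$ have classes $\xi$ and $\xi'$, their commutator lies in $\cU_2$ and has class $X[\xi,\xi']$. Taking $\xi=E_+$ and $\xi'\in\bar\Lambda C$, we get $X\bar\Lambda D\subset\mathfrak g_2$. The square of an element of class $\xi$ lies in $\cU_2$ and has class $\xi+X\xi^2$, where $\xi^2\in\bar\Lambda D$. Since $\theta(D)=X$, we conclude that
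\[
\mathfrak g_2\supset\theta^{-1}(\F_2)+X\bar\Lambda D=\theta^{-1}(\F_2+X^2\bar\Lambda).
\]
The right side has index $2$ in $\mathfrak{sl}_2(\bar\Lambda)$, so one more element suffices.

Consider the commutator of $A$ and $A_{-3}$. It is also the commutator of $A$ and $A_{-3}A^{-1}$. The class of the latter element is $A$, which commutes with $A$. So the commutator lies in $\cU_2$. Modulo $X^3$ it equals
\[
1+X^2[E_+,\Theta_{-3}]=1+\tfrac43X^2(D+E_+).
\]
So $\theta$ takes a value congruent to $X$ modulo $X^2$ on its class. Hence $\mathfrak g_2=\mathfrak{sl}_2(\bar\Lambda)$.

For $j\geq2$, squaring maps $\cU_j$ to $\cU_{j+1}$ and preserves classes. So $\mathfrak g_j=\mathfrak{sl}_2(\bar\Lambda)$ for all $j\geq2$, and $\cU_2\subset\cS$. Together with $\mathfrak g_1\supset\theta^{-1}(\F_2)$, this gives $\cS_1\subset\cS$.
\end{proof}

We use the same letters $A,B,w,\theta$ after substituting $\eta$ for $X$. The image of $\cS_1$ is the group $S_1$ of Theorem \ref{thm:image}(3). Recall that $m$ is the least power of $2$ greater than $r$.

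\begin{prop}\label{prop:two}
Put $\epsilon=0$ if $\eta\Phi_m(\eta)\in4\h$, and $\epsilon=1$ otherwise. Then $S/S_1$ is dihedral of order $2^{1+\epsilon}m$, and $[\SL_2(I):S]=2^{4r-2-\epsilon}/m$.
\end{prop}

\begin{proof}
We have $[\SL_2(I):\SL_2(2I)]=2^{3r}$. Since $\theta$ maps $\mathfrak{sl}_2(\h/2\h)$ onto $\h/2\h$, we have $[\SL_2(2I):S_1]=2^{r-1}$. So the index formula follows from the first assertion.

By Lemma \ref{lem:two}, $S/S_1$ is generated by the involutions $A$ and $B$. Reducing modulo $2I+I^2$ shows that $A$ is not a power of $AB=w^2$ in $S/S_1$. So $S/S_1$ is dihedral, and its order is twice the order of $w^2$.

If $j$ is a power of $2$, then $w^{2j}=(1+\eta w)^j\equiv1+\eta^jw^j\bmod2I$. We have $\eta^j\in2I$ exactly when $j>r$. So $w^2$ has order $m$ modulo $\SL_2(2I)$. Write $w^{2m}=1+2\eta\xi$. The order of $w^2$ in $S/S_1$ is $m$ if $\theta(\xi)\in\F_2$, and is $2m$ otherwise.

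For even $m$, diagonalizing $w$ gives the polynomial identity
\[
\tr(w^{2m+1}-w)=(X^2+4)\Phi_m\Phi_{m+1}.
\]
Since $m$ is a power of $2$, we have $\Phi_m\equiv X^{m-1}\bmod2X$. So $\Phi_m(\eta)$ lies in both $2\h$ and $\eta\h$. Dividing the identity by $2\eta$, we obtain
\[
\theta(\xi)\equiv\eta\cdot\frac{\Phi_m(\eta)}2\cdot\Phi_{m+1}(\eta)\pmod{2\h}.
\]
This element lies in the maximal ideal, so it belongs to $\F_2$ only if it is zero. As $\Phi_{m+1}(\eta)$ is a unit, that happens exactly when $\epsilon=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Part (1) is Proposition \ref{prop:basis}.

We prove (2). Let $\varrho_1,\varrho_2$ be admissible representations into $\GL_2(\h/I^k)$ with the stated values. Modulo $\fP$ they kill $\gamma$, so Proposition \ref{prop:gen} shows that both reduce to $\nu\circ\kappa$. Suppose that they agree modulo $\fP^j$, and work modulo $\fP^{j+1}$.

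Let $\iota_i=\varrho_i(\sigma_{-1})$. These are involutions congruent to $C$ modulo $\fP$. Let $g$ be the matrix that fixes $e$ and sends $\iota_1e$ to $\iota_2e$. Then $g\iota_1g^{-1}=\iota_2$ and $g\equiv1\bmod\fP^j$. In particular $g$ commutes with $1+\eta E_+$. Proposition \ref{prop:gen}, applied to $\varrho_1\oplus\varrho_2$, gives $\varrho_2=g\varrho_1g^{-1}$. Evaluating at $\varsigma$ shows that $g$ commutes with $C$. Now $\fP$ kills $g-1$, and the values of $\varrho_1$ modulo $\fP$ lie in the span of $1$ and $C$. So $g$ commutes with $\varrho_1$, and $\varrho_1=\varrho_2$ modulo $\fP^{j+1}$. This proves (2) by induction.

For odd $p$, part (3) is Proposition \ref{prop:gen}. Let $p=2$, and put $\Gamma=\rho(\GQ)$ and $\iota=\rho(\sigma_{-1})$. Since $\iota\equiv\rho(\varsigma)\bmod I$, the pair $(e,\iota e)$ is a basis, and we work in it for the moment. The matrix of $\iota$ is $C$, and the matrix of $\rho(\gamma)$ is $1+\eta'E_+$ for some generator $\eta'$ of $I$. By Proposition \ref{prop:gen}, $\Gamma=S\rtimes\nu(\Z_2^\times)$, where $S$ is formed with $\eta'$. In particular $\Gamma\supset\SL_2(4I)$.

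Write $\rho(\varsigma)=sC$ with $s\in S$. By Lemma \ref{lem:two}, $s$ is congruent modulo $2I$ to $w^{2i}$ or to $w^{2i}A$, for some $i\geq0$. In the second case, $\tr\rho(\varsigma)\equiv\tr w^{2i+1}\equiv\eta'$ modulo $2I+I^2$. This is impossible, since the trace is zero. Using $Cw^{-1}C=A^{-1}C\equiv w\bmod2I$, we get
\[
\rho(\varsigma)\equiv w^{2i}C\equiv w^iCw^{-i}\pmod{2I}.
\]
Therefore $\nu_{\rho(\varsigma)}(5)=3-2\rho(\varsigma)$ is congruent modulo $4I$ to $w^i\nu(5)w^{-i}\in\Gamma$. Both matrices have determinant $5$, so $\nu_{\rho(\varsigma)}(5)\in\Gamma$. Since $-1$ and $5$ generate $\Z_2^\times$, the group $\Gamma$ contains $\nu_{\rho(\varsigma)}(\Z_2^\times)$.

A quadratic character of $\Gamma$ that kills $\rho(\gamma)$ is unramified outside $2$, and so factors through $\kappa=\det\rho$. If it also kills $\nu_{\rho(\varsigma)}(\Z_2^\times)$, it is trivial. As $\Gamma$ is a pro-$2$ group, it is generated by $\rho(\gamma)$ and $\nu_{\rho(\varsigma)}(\Z_2^\times)$. In the basis $(e,\varsigma e)$, this is (3). \qed

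\subsection{Proof of Theorem \ref{thm:image}}
By Theorem \ref{thm:all}(3), we have $\rho(\GQ)=S\rtimes\nu(\Zp^\times)$. In view of Propositions \ref{prop:odd} and \ref{prop:two} and Lemma \ref{lem:two}, it remains to show, for $p=2$, that $\eta$ may be replaced by $T_l$ in the definition of $\epsilon$.

Write $\rho(\Frob_l)=s\,\nu(l)$ with $s\equiv w^{2i}A^a\bmod2I$, where $i\geq0$ and $a\in\{0,1\}$. Modulo $2I+I^2$, the sum of the off-diagonal entries of $s$ is $a\eta$. By Theorem \ref{thm:square} it is also $\log(l)\eta$. As $l$ is not a square modulo $N$, we get $a=1$. As $l\equiv3\bmod4$, we have $\nu(l)\equiv C\bmod2$. Hence
\[
T_l\equiv V_j(\eta)\pmod{2\h},\qquad\text{where }j=2i+1\text{ and }V_j=\tr w^j\in\Z[X].
\]

The derivative of $X\Phi_m$ is divisible by $2$. So the value of $X\Phi_m$ modulo $4$ depends only on the argument modulo $2$. Since $w^j$ has trace $V_j$ and determinant $-1$, we have $\Phi_m(V_j)=\Phi_{jm}/\Phi_j$. Thus
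\[
V_j\,\Phi_m(V_j)=X\Phi_m\cdot\frac{V_j}{X}\cdot\frac{\Phi_{jm}}{\Phi_m}\cdot\frac1{\Phi_j}.
\]
The polynomials $V_j/X$, $\Phi_{jm}/\Phi_m$ and $\Phi_j$ have constant terms $j$, $j$ and $1$. So they are units of $\Lambda$. Therefore $T_l\Phi_m(T_l)\in4\h$ if and only if $\eta\Phi_m(\eta)\in4\h$. \qed

\subsection{Two consequences}

\begin{cor}
Let $d_k$ be the degree of the extension of $\Q(\mu_{p^\infty})$ cut out by $H/I^kH$. Then $d_2=q^3/\gcd(q,6)$ for every $p$. For all $k\geq1$,
\[
d_k=q^{3(k-1)}\quad\text{if }p\geq5,\qquad
d_k=q^{3(k-1)}\big/3^{\lfloor3\min(r,k-1)/2\rfloor}\quad\text{if }p=3.
\]
\end{cor}

\begin{proof}
The number $d_k$ is the order of the image of $S$ in $\SL_2(\h/I^k)$. For $k=2$, use \eqref{eq:span}. For odd $p$, use Proposition \ref{prop:odd}; when $p=3$, repeat the count in its proof with $3I+I^k$ in place of $3I$.
\end{proof}

\begin{cor}\label{cor:h}
Let $p=2$ and $N\equiv9\bmod16$. Let $h$ be the largest power of $2$ dividing the class number of $\Q(\sqrt{-N})$. Then
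\[
[\mathcal G:\rho(\GQ)]=\begin{cases}2&\text{if }h=4,\\ 2^{2h-6}/h&\text{if }h\geq8.\end{cases}
\]
\end{cor}

\begin{proof}
Here $q=2$. So $\h$ is a discrete valuation ring with uniformizer $\eta$, in which $2$ has valuation $r$. By \cite[Theorem 1.1]{CE}, $r=h/2-1$, so $m=r+1$. Since $\Phi_m\equiv X^{r}\bmod2X$, the element $\eta\Phi_m(\eta)$ has valuation $r+1$. It lies in $4\h$ exactly when $r=1$. Now apply Proposition \ref{prop:two}.
\end{proof}

\begin{thebibliography}{WWE}

\bibitem[BK]{BK} A.~Brumer and K.~Kramer, \emph{Semistable abelian varieties with small division fields}, arXiv:math/0207309.

\bibitem[CE]{CE} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem[Cs]{Cs} J.~A.~Csirik, \emph{The kernel of the Eisenstein ideal}, J. Number Theory \textbf{92} (2002), 348--375.

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{On conjectures of Sharifi}, preprint version, 2012.

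\bibitem[LW1]{LW1} E.~Lecouturier and J.~Wang, \emph{On a conjecture of Sharifi and Mazur's Eisenstein ideal}, arXiv:1910.03205.

\bibitem[LW2]{LW2} E.~Lecouturier and J.~Wang, \emph{Level compatibility in Sharifi's conjecture}, arXiv:2208.06921.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[On]{On} K.~Ono, \emph{The web of modularity}, CBMS Regional Conference Series in Mathematics \textbf{102}, Amer. Math. Soc., 2004.

\bibitem[Ri]{Ri} K.~Ribet, \emph{Images of semistable Galois representations}, Pacific J. Math. \textbf{181} (1997), no.~3, 277--297.

\bibitem[Sh]{Sh} R.~Sharifi, \emph{Through the lens of the Eisenstein ideal}, arXiv:2610.04943.

\bibitem[SV]{SV} R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. \textbf{160} (2024).

\bibitem[Ta]{Ta} J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

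\bibitem[WWE]{WWE} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. \textbf{169} (2020), 31--115.

\bibitem[Wa]{Wa} J.~Wang, \emph{A refined study of Mazur's Eisenstein theory}, arXiv:1809.05982.

\end{thebibliography}

\end{document}
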